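\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ld}{\mathrm{L}}
\newcommand{\halo}{\mathscr{L}}
\newcommand{\FSym}{\mathsf{FSym}}
\newcommand{\FGL}{\mathrm{FGL}}
\newcommand{\Shuf}{\mathsf{Shuffler}}
\newcommand{\Clon}{\mathsf{Cloner}_{\F}}

\title{A short proof of the stability of quantitative orbit equivalence for lamplighter-like groups}
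\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correia and Dumoncel proved that an orbit equivalence between two normal pairs of groups induces one, with the same integrability, between the associated permutational wreath products, lampshufflers and lampcloners. For each of the three families, they build two actions and an isomorphism between the underlying spaces. We give a shorter proof, in which one cocycle identity serves all the families and no isomorphism of spaces is needed. The argument also shows that the subgroups need not be normal.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 37A20; Secondary 20F65, 20F69.}

\tableofcontents

\section{Introduction}

The groups considered here come from a construction of Genevois and Tessera~\cite{GT24}.

\begin{definition}
A \textit{halo} $\halo$ over a set $I$ is a group $L(I)$ with a family of subgroups $(L(A))_{A\subset I}$, such that $L(\emptyset)$ is trivial, $L(A\cap B)=L(A)\cap L(B)$ for all $A,B\subset I$, and each element of $L(I)$ lies in $L(A)$ for some finite $A$.
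\end{definition}

When a group $H$ acts on $I$, and acts on $L(I)$ by automorphisms so that $h$ sends $L(A)$ to $L(hA)$, one forms the \textit{permutational halo product} $\halo_IH=L(I)\rtimes H$. For $I=H/M$, the main examples are
\begin{align*}
\Gamma\wr_{H/M}H&=\Big(\bigoplus\nolimits_{H/M}\Gamma\Big)\rtimes H &&\text{(wreath products)},\\
\Shuf_r(H,M)&=\FSym\big(H/M\times\{1,\dots,r\}\big)\rtimes H &&\text{(lampjugglers)},\\
\Clon(H,M)&=\FGL(H/M)\rtimes H &&\text{(lampcloners)},
\end{align*}
described in Section~\ref{sec:halo}. Lampjugglers with $r=1$ are called \textit{lampshufflers}. We omit $r$ when it equals $1$, and $M$ when it is trivial.

\paragraph{Quantitative orbit equivalence.} An \textit{orbit equivalence coupling}, or simply a \textit{coupling}, from a countable group $H$ to a countable group $K$ is a standard probability space $(X,\mu)$ on which both groups act essentially freely, preserving $\mu$, with $Hx=Kx$ for almost every $x$. Its \textit{cocycles} $c_{H,K}\colon H\times X\to K$ and $c_{K,H}\colon K\times X\to H$ are determined by
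\[
hx=c_{H,K}(h,x)\,x,\qquad kx=c_{K,H}(k,x)\,x .
\]
If $M\le H$ and $N\le K$ also satisfy $Mx=Nx$ almost everywhere, then $X$ is a \textit{coupling from the pair $(H,M)$ to the pair $(K,N)$}. This notion is due to Correia, Dumoncel and Tessera, see~\cite{CD26}.

Let $\varphi,\psi\colon\R_+\to\R_+$ be non-decreasing. Call a measurable function $f\colon X\to\R_+$ \textit{$\varphi$-integrable} if $\int\varphi(f/C)\,\mathrm{d}\mu<\infty$ for some $C>0$. As in~\cite{DKLMT22}, a coupling of finitely generated groups is \textit{$(\varphi,\psi)$-integrable} if each word length $|c_{H,K}(h,\cdot)|$ is $\varphi$-integrable and each $|c_{K,H}(k,\cdot)|$ is $\psi$-integrable. A coupling of countable groups is $\ld^\infty$ if each of the maps $c_{H,K}(h,\cdot)$ and $c_{K,H}(k,\cdot)$ has finite essential range.

\paragraph{Couplings between halo products: stability results.} The first quantitative stability theorem for such groups is due to Delabie, Koivisto, Le Ma\^itre and Tessera.

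\begin{theorem}[{\cite[Corollary~7.3]{DKLMT22}}]
For finitely generated groups, $(\varphi,\psi)$-integrable couplings from $H$ to $K$ and from $\Gamma$ to $\Lambda$ yield one from $\Gamma\wr H$ to $\Lambda\wr K$.
\end{theorem}

The main theorem of Correia and Dumoncel~\cite[Theorem~A]{CD26} extends this to the three families above. In its detailed form~\cite[Theorems~3.2, 3.3 and~3.5]{CD26}, it is the following statement with $M$ and $N$ normal. We prove it from the definitions.

\begin{theoremletter}[see Theorems~\ref{thm:general}, \ref{thm:wreath} and~\ref{thm:swaps}]\label{thm:A}
Let $H$ and $K$ be finitely generated groups with arbitrary subgroups $M\le H$ and $N\le K$, and let $\varphi,\psi\colon\R_+\to\R_+$ be non-decreasing. If there is a $(\varphi,\psi)$-integrable coupling from $(H,M)$ to $(K,N)$, then there is a $(\varphi,\psi)$-integrable coupling
\begin{itemize}
\item from $\Gamma\wr_{H/M}H$ to $\Lambda\wr_{K/N}K$, whenever $\Gamma$ and $\Lambda$ are finitely generated and there is such a coupling from $\Gamma$ to $\Lambda$;
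\item from $\Shuf_r(H,M)$ to $\Shuf_r(K,N)$, for every $r\ge1$;
\item from $\Clon(H,M)$ to $\Clon(K,N)$, for every finite field $\F$.
\end{itemize}
For countable groups $H,K,\Gamma,\Lambda$, the same implications hold for couplings with no integrability condition, and for $\ld^\infty$ couplings.
\end{theoremletter}

\paragraph{The simplification.} The proof in~\cite{CD26}, whose strategy is also that of~\cite[Section~6.2]{Dum26}, is carried out once for each family. Each of the two halo products is made to act on its own product space. The coordinates are indexed by cosets, by labelled cosets or by vectors, according to the family. An isomorphism between the two spaces is then constructed and tested against each type of generator.

We start from the cocycle instead. Each $x\in X$ gives a bijection $b_x\colon H/M\to K/N$. Relabelling the lamps along $b_x$ gives a bijection between the halo products,
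\[
\Phi_x(h\sigma)=c_{H,K}(h,x)\cdot(b_x)_*\sigma\qquad(h\in H,\ \sigma\in L(H/M)).
\]
One short computation, valid for any kind of lamps, shows that $\Phi$ is a cocycle. We may then take \textit{any} free probability measure-preserving action of the first group on a space $Z$, and \textit{define} the action of the second group on $Z\times X$ by letting $\Phi_x(g)$ move $(z,x)$ as $g$ does. The orbits agree by construction, and the cocycles are known in advance. Only one word length estimate remains, and it is common to lampjugglers and lampcloners. This also provides a general statement of the kind anticipated in the introduction of~\cite{CD26}.

\paragraph{Relation to earlier work.} Several ingredients are borrowed. For normal subgroups, $b_x$ is the pseudo-cocycle of~\cite{CD26} conjugated by inversion, and the values of $\Phi$ on generators are those found there at the end of the computations. Lemma~\ref{lem:length} merges~\cite[Lemmas~3.4 and~3.6]{CD26} and keeps their idea of conjugating by a swap. Relabelling lamps along a fixed bijection is the usual source of bi-Lipschitz equivalences, see~\cite{Dyu00} for wreath products and~\cite[Lemma~8.8]{GT24} for lampjugglers. Obtaining freeness by a product with a free action is classical, see~\cite[Section~2]{Fur11}. The change of lamp group in Section~\ref{sec:wreath} is as in~\cite[Section~7.1]{DKLMT22} and~\cite[Proposition~2.1]{TW24}, two papers which study wreath products through equivalence relations and groupoids. Halos defined over all sets at once also appear in~\cite{AB26}. Our contribution is the reduction of Theorem~\ref{thm:A} to the identity~\eqref{eq:cocycle} below.

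\paragraph{Plan of the paper.} Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:stability} proves Theorem~\ref{thm:A} and recalls how the sharp exponent for lampshufflers over $\Z^d$ follows from it. Section~\ref{sec:comments} discusses other halos.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Groups are countable and act on the left, and pmp means probability measure-preserving. The word length for a generating set $S$ is written $|\cdot|_S$. We remove an invariant null set from each given coupling, so that freeness and the equalities of orbits hold everywhere.

\subsection{Orbit equivalence}

Constants are $\varphi$-integrable, and so is any non-negative measurable function bounded by a $\varphi$-integrable one. Sums of $\varphi$-integrable functions are $\varphi$-integrable, because
\[
\varphi\Big(\frac{f+f'}{C+C'}\Big)\le\varphi\Big(\max\Big(\frac fC,\frac{f'}{C'}\Big)\Big)\le\varphi\Big(\frac fC\Big)+\varphi\Big(\frac{f'}{C'}\Big).
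\]
In particular, the choice of finite generating sets is irrelevant. The next fact is standard, compare~\cite[Proposition~2.22]{DKLMT22}.

\begin{lemma}\label{lem:gen}
Let $c=c_{G,G'}$ be the cocycle of a coupling from $G$ to $G'$. If $c(g,\cdot)$ has finite essential range for all $g$ in a generating set of $G$, then this holds for all $g\in G$. When $G'$ is finitely generated, the same is true of the $\varphi$-integrability of $|c(g,\cdot)|$.
\end{lemma}

\begin{proof}
We have $c(g_2g_1,\omega)=c(g_2,g_1\omega)c(g_1,\omega)$ and $c(g^{-1},\omega)=c(g,g^{-1}\omega)^{-1}$. As $G$ preserves the measure, each of the two conditions defines a subgroup of $G$.
\end{proof}

\subsection{Halo products}\label{sec:halo}

We isolate the properties of lamps that the proof uses.

\begin{definition}
A \textit{functorial halo} $\halo$ assigns to each countable set $I$ a halo over $I$, with $L(I)$ countable, and to each bijection $b\colon I\to J$ an isomorphism $b_*\colon L(I)\to L(J)$, so that:
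\begin{itemize}
\item[(F1)] $(bb')_*=b_*b'_*$ for composable bijections, and $b_*L(A)=L(bA)$ for $A\subset I$;
\item[(F2)] if two bijections $b,b'\colon I\to J$ agree on $A$, then $b_*$ and $b'_*$ agree on $L(A)$.
\end{itemize}
It \textit{has swaps} if moreover, for every $I$:
\begin{itemize}
\item[(S1)] the groups $L(\{u,v\})$, for $u,v\in I$ possibly equal, are finite and generate $L(I)$;
\item[(S2)] for $u,v\in I$, the automorphism $(u\;v)_*$ induced by the transposition $(u\;v)$ is the conjugation by some $t_{u,v}\in L(\{u,v\})$. Here $(u\;u)=\mathrm{id}$ and $t_{u,u}=1$.
\end{itemize}
\end{definition}

If $H$ acts on $I$, each element of $\halo_IH$ is uniquely a product $h\sigma$ with $h\in H$ and $\sigma\in L(I)$, and the group law is given by $h\sigma h^{-1}=h_*\sigma$.

In each of the following examples $b_*$ only renames the points of $I$, so (F1) and (F2) are immediate.

\paragraph{Wreath products.} Here $L(A)=\bigoplus_A\Lambda$ for a fixed group $\Lambda$, and $b_*\sigma=\sigma\circ b^{-1}$.

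\paragraph{Lampshufflers and lampjugglers.} Here $L(A)=\FSym(A\times\{1,\dots,r\})$ is the group of finitely supported permutations, and $b_*$ is the conjugation by $b\times\mathrm{id}$. This halo has swaps: transpositions generate $L(I)$, and one takes $t_{u,v}=(u\;v)\times\mathrm{id}$.

\paragraph{Lampcloners.} Let $\F$ be a finite field, and consider the $\F$-vector space with basis $(e_u)_{u\in I}$. The group $L(I)=\FGL(I)$ consists of its automorphisms that fix all but finitely many $e_u$. Such an automorphism is in $L(A)$ if it fixes $e_u$ for $u\notin A$ and maps the span of $(e_u)_{u\in A}$ onto itself. The map $b_*$ is the conjugation by $e_u\mapsto e_{b(u)}$. This halo has swaps: elementary transvections and dilations generate $L(I)$ by Gaussian elimination, and $t_{u,v}$ is the permutation matrix of $(u\;v)$.

\section{Quantitative orbit equivalence: stability results}\label{sec:stability}

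Fix a coupling $(X,\mu)$ from $(H,M)$ to $(K,N)$. Put $I=H/M$ and $J=K/N$, with base points $o=M$ and $o'=N$.

\subsection{A general method}

Let $x\in X$. By freeness, $hM\mapsto Mh^{-1}x$ is a bijection from $I$ to the set of $M$-orbits in $Hx$. Likewise, $kN\mapsto Nk^{-1}x$ is a bijection from $J$ to the set of $N$-orbits in $Kx$. These two sets of orbits are equal, so we obtain a bijection $b_x\colon I\to J$ such that
\begin{equation}\label{eq:b}
b_x(ho)=ko'\qquad\text{whenever }h^{-1}x=k^{-1}x.
\end{equation}
Thus $b_x(ho)=c_{H,K}(h^{-1},x)^{-1}o'$, and $b_x(o)=o'$. Moreover,
\begin{equation}\label{eq:equiv}
b_{x'}\circ h=k\circ b_x\qquad\text{whenever }x'=hx=kx,
\end{equation}
because $h_0^{-1}x=k_0^{-1}x$ then implies $(hh_0)^{-1}x'=(kk_0)^{-1}x'$.

Given a functorial halo $\halo$, set $G=\halo_IH$ and $G'=\halo_JK$, and define
\[
\Phi_x\colon G\to G',\qquad \Phi_x(h\sigma)=c_{H,K}(h,x)\cdot(b_x)_*\sigma .
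\]
This is a bijection. Its inverse $k\tau\mapsto c_{K,H}(k,x)\cdot(b_x^{-1})_*\tau$ is the map obtained by exchanging the roles of the two pairs.

\begin{theorem}\label{thm:general}
Let $Z$ be a standard probability space with a pmp $G$-action whose restriction to $L(I)$ is free. Let $G$ act on $\Omega=Z\times X$ by $h\sigma\cdot(z,x)=(h\sigma z,hx)$. Then
\begin{equation}\label{eq:action}
\Phi_x(g)\cdot(z,x):=g\cdot(z,x)\qquad(g\in G)
\end{equation}
defines an action of $G'$ which makes $\Omega$, with the product measure, a coupling from $G$ to $G'$. Its cocycles at $(z,x)$ are $\Phi_x$ and $\Phi_x^{-1}$. It is $\ld^\infty$ if $X$ is.
\end{theorem}

Such a space $Z$ always exists: take the injective families in the Bernoulli shift $[0,1]^G$.

\begin{proof}
The $G$-action on $\Omega$ is pmp. It is free: if $h\sigma$ fixes $(z,x)$, then $hx=x$ gives $h=1$, and $\sigma z=z$ then gives $\sigma=1$.

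Let $g_1=h_1\sigma_1$, $g_2=h_2\sigma_2$ and $x\in X$. Put $x'=h_1x$, $k_1=c_{H,K}(h_1,x)$ and $k_2=c_{H,K}(h_2,x')$. We have $g_2g_1=h_2h_1\cdot(h_1^{-1})_*\sigma_2\cdot\sigma_1$, and $b_xh_1^{-1}=k_1^{-1}b_{x'}$ by~\eqref{eq:equiv}. Hence, by (F1),
\begin{equation}\label{eq:cocycle}
\begin{aligned}
\Phi_x(g_2g_1)&=k_2k_1\cdot(k_1^{-1})_*(b_{x'})_*\sigma_2\cdot(b_x)_*\sigma_1\\
&=k_2\cdot(b_{x'})_*\sigma_2\cdot k_1\cdot(b_x)_*\sigma_1=\Phi_{x'}(g_2)\,\Phi_x(g_1).
\end{aligned}
\end{equation}
Given $\omega=(z,x)$ and $g_1',g_2'\in G'$, choose $g_1$ with $\Phi_x(g_1)=g'_1$, and then $g_2$ with $\Phi_{x'}(g_2)=g'_2$. By~\eqref{eq:cocycle}, $g_2'(g_1'\omega)=g_2g_1\omega=(g_2'g_1')\omega$. Since $\Phi_x(1)=1$, formula~\eqref{eq:action} defines an action. Since each $\Phi_x$ is bijective, this action is free, has the same orbits as $G$, and has the stated cocycles.

Any $\sigma\in L(I)$ lies in $L(Eo)$ for some finite $E\subset H$. By (F2) and~\eqref{eq:b}, $\Phi_x(h\sigma)$ depends on $x$ only through the finitely many elements $c_{H,K}(h,x)$ and $c_{H,K}(e^{-1},x)$, $e\in E$. So it is measurable in $x$, with finite essential range if $X$ is $\ld^\infty$. By symmetry, the same holds for $\Phi_x^{-1}(g')$, for each $g'\in G'$. In particular, $g'$ acts by a bijection of $\Omega$ which coincides with an element of $G$ on each piece of a countable measurable partition. It therefore preserves the measure.
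\end{proof}

\subsection{Permutational wreath products}\label{sec:wreath}

The freedom in the choice of $Z$ allows us to change the lamp group as well.

\begin{theorem}\label{thm:wreath}
Let $(Y,\nu)$ be a coupling from $\Gamma$ to $\Lambda$. There is a coupling from $\Gamma\wr_IH$ to $\Lambda\wr_JK$, which is $\ld^\infty$ if $X$ and $Y$ are. When $H,K,\Gamma,\Lambda$ are finitely generated, it is $(\varphi,\psi)$-integrable if $X$ and $Y$ are.
\end{theorem}

\begin{proof}
Both $\Gamma\wr_IH$ and $\Lambda\wr_IH$ have pmp actions on $Z=(Y^I,\nu^{\otimes I})$, given by $(hy)_u=y_{h^{-1}u}$ and $(\sigma y)_u=\sigma(u)y_u$. The subgroups $\bigoplus_I\Gamma$ and $\bigoplus_I\Lambda$ act freely with the same orbits. So the two wreath products act freely with the same orbits on $\Omega=Z\times X$. Theorem~\ref{thm:general}, applied to $G=\Lambda\wr_IH$, gives a free pmp action of $\Lambda\wr_JK$ on $\Omega$, again with these orbits. This is the required coupling.

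Identify $\Gamma$ with the lamps at $o$ in $\Gamma\wr_IH$, and $\Lambda$ with the lamps at $o'$ in $\Lambda\wr_JK$. The two groups are then generated by $H\cup\Gamma$ and by $K\cup\Lambda$. For $\omega=(y,x)$, formula~\eqref{eq:action} and the equality $b_x(o)=o'$ give
\[
hx=kx\ \Longrightarrow\ h\omega=k\omega,\qquad\qquad \gamma y_o=\lambda y_o\ \Longrightarrow\ \gamma\omega=\lambda\omega .
\]
So the cocycles at $\omega$ restrict on $H$ and $K$ to those of $X$ at $x$, and on $\Gamma$ and $\Lambda$ to those of $Y$ at $y_o$. The laws of $x$ and $y_o$ are $\mu$ and $\nu$. In the finitely generated case, use generating sets of the form $S_H\cup S_\Gamma$ and $S_K\cup S_\Lambda$, for which the four inclusions do not increase lengths. Both claims now follow from Lemma~\ref{lem:gen}.
\end{proof}

\subsection{Permutational lampshufflers, lampjugglers and lampcloners}

For these groups, Theorem~\ref{thm:general} already gives the last assertion of Theorem~\ref{thm:A}. The next statement gives the rest.

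\begin{theorem}\label{thm:swaps}
Suppose that $\halo$ has swaps and that $H$ and $K$ are finitely generated. Then $\halo_IH$ and $\halo_JK$ are finitely generated, and the coupling of Theorem~\ref{thm:general} is $(\varphi,\psi)$-integrable if $X$ is.
\end{theorem}

Let $S_H$ be a finite symmetric generating set of $H$ containing $1$. Consider the finite symmetric set
\[
T_H=S_H\cup\bigcup_{s\in S_H}L(\{o,so\}),
\]
and define $S_K$ and $T_K$ in the same way.

\begin{lemma}\label{lem:length}
For $h\in H$, each $\sigma\in L(\{o,ho\})$ is a product of at most $4|h|_{S_H}+1$ elements of $T_H$. In particular, $T_H$ generates $\halo_IH$.
\end{lemma}

\begin{proof}
We use induction on $|h|_{S_H}$. If $ho\in S_Ho$, then $\sigma\in T_H$. Otherwise, write $h=sh'$ with $s\in S_H$ and $|h'|_{S_H}=|h|_{S_H}-1$, and let $t=t_{o,so}\in T_H$. As $ho\notin\{o,so\}$, we have $t\sigma t^{-1}\in L(\{so,ho\})$. Therefore $s^{-1}t\sigma t^{-1}s\in L(\{o,h'o\})$, and the bound follows.

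The subgroup $\langle T_H\rangle$ thus contains $H$ and every $L(\{o,v\})$. By conjugation it contains every $L(\{u,v\})$, so it is the whole group by (S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swaps}]
Let $s\in S_H$ and $\sigma\in L(\{o,so\})$. By~\eqref{eq:b}, the element $\Phi_x(\sigma)=(b_x)_*\sigma$ lies in $L(\{o',ko'\})$, where $k=c_{H,K}(s^{-1},x)^{-1}$. With Lemma~\ref{lem:length} applied to $K$, we get
\[
|\Phi_x(s)|_{T_K}\le|c_{H,K}(s,x)|_{S_K},\qquad|\Phi_x(\sigma)|_{T_K}\le4\,|c_{H,K}(s^{-1},x)|_{S_K}+1 .
\]
Both right-hand sides are $\varphi$-integrable. By Lemma~\ref{lem:gen}, so is $x\mapsto|\Phi_x(g)|_{T_K}$ for every $g\in\halo_IH$. Exchanging the two pairs shows that the other cocycle is $\psi$-integrable.
\end{proof}

The proof of Theorem~\ref{thm:A} is complete.

\subsection{Application to optimal couplings}

We recall how the sharp exponent of~\cite{CD26} follows. The deduction and its three external inputs are those of that paper, and we claim no simplification of them.

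Let $j_G(t)=\sup_{0<|A|\le t}|A|/|\partial A|$ be the isoperimetric profile of a finitely generated group $G$, where $\partial A$ is the outer boundary of $A$ in a Cayley graph. Write $f\simeq g$ if $f(t)=O(g(Ct))$ and $g(t)=O(f(Ct))$ for some $C>0$. The exponent $\circ n$ denotes $n$-fold iteration, $\ld^p$ means $(t\mapsto t^p)$-integrable, and $\ld^{<q}$ means $\ld^p$ for all $0<p<q$. We use the following results.
\begin{itemize}
\item[(a)] For $d_1>d_2\ge1$, there is an $(\ld^{<d_2/d_1},\ld^{<d_1/d_2})$ coupling from $\Z^{d_1}$ to $\Z^{d_2}$ \cite[Theorem~6.12]{DKLMT22}.
\item[(b)] For $n,d\ge1$, the profile of $\Shuf^{\circ n}(\Z^d)$ is $\simeq(\ln^{\circ n}/\ln^{\circ(n+1)})^{1/d}$ \cite[Theorem~C]{CD25}. The case $n=1$ is due to Erschler and Zheng.
\item[(c)] Let $f_1\simeq j_{G_1}$ be non-decreasing and $f_2\simeq j_{G_2}$ be increasing, and put $\varphi=f_1\circ f_2^{-1}$. Suppose that $f_1=o(f_2)$, and that $f_1(Ct)=O(f_1(t))$ and $\varphi(Ct)=O(\varphi(t))$ for every $C>0$. Then no coupling from $G_1$ to $G_2$ has a $\varphi$-integrable cocycle $c_{G_1,G_2}$ \cite[Theorem~B]{Cor24}.
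\end{itemize}

\begin{corollary}[\cite{CD26}]
Let $d_1>d_2\ge1$, $n\ge1$ and $p>0$. An $(\ld^p,\ld^{<d_1/d_2})$ coupling from $\Shuf^{\circ n}(\Z^{d_1})$ to $\Shuf^{\circ n}(\Z^{d_2})$ exists exactly when $p<d_2/d_1$.
\end{corollary}

\begin{proof}
The coupling of Theorem~\ref{thm:swaps} does not depend on $\varphi$ and $\psi$. Applying that theorem $n$ times to (a), with trivial subgroups, gives existence for $p<d_2/d_1$.

Let $f$ be an increasing bijection of $\R_+$ equal to $\ln^{\circ n}/\ln^{\circ(n+1)}$ near infinity. By (b), we may apply (c) with $f_i=f^{1/d_i}$, for which $\varphi(t)=t^{d_2/d_1}$. This excludes $p=d_2/d_1$, and hence every larger $p$.
\end{proof}

\section{Comments and questions}\label{sec:comments}

Let the two halo products act on $X$ through $H$ and $K$, the lamps acting trivially. Identity~\eqref{eq:cocycle} says that these two actions have isomorphic groupoids. The factor $Z$ in Theorem~\ref{thm:general} serves only to remove the stabilizers, which explains why its choice does not matter.

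Other halos need no further work. For a finite group $F$, the lampdesigner halo $L(A)=F\wr_A\FSym(A)$ of~\cite{GT24} has swaps, so Theorem~\ref{thm:swaps} applies to it. The conclusion of that theorem also holds for a functorial halo whose subgroups $L(\{u\})$ are finitely generated and generate $L(I)$. Indeed, $\halo_IH$ is then generated by $H$ and $L(\{o\})$. The restriction of $\Phi_x$ to $L(\{o\})$ is independent of $x$ by (F2), so Lemma~\ref{lem:gen} applies. We do not know whether some assumption of this kind is necessary.

\begin{question}
Let $\halo$ be a functorial halo such that $\halo_IH$ and $\halo_JK$ are finitely generated. If $X$ is $(\varphi,\psi)$-integrable, must the coupling of Theorem~\ref{thm:general} be $(\varphi,\psi)$-integrable?
\end{question}

\begin{thebibliography}{DKLMT22}

\bibitem[AB26]{AB26} V.~Alekseev and H.~Bradford, \emph{Sofic actions, halo products, and metric approximations of groups}, arXiv:2601.18742.

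\bibitem[Cor24]{Cor24} C.~Correia, \emph{On the absence of quantitatively critical measure equivalence couplings}, arXiv:2411.07689.

\bibitem[CD25]{CD25} C.~Correia and V.~Dumoncel, \emph{Isoperimetric profiles of lamplighter-like groups}, arXiv:2506.13235.

\bibitem[CD26]{CD26} C.~Correia and V.~Dumoncel, \emph{On quantitative orbit equivalence for lamplighter-like groups}, arXiv:2604.14945.

\bibitem[DKLMT22]{DKLMT22} T.~Delabie, J.~Koivisto, F.~Le Ma\^itre and R.~Tessera, \emph{Quantitative measure equivalence between amenable groups}, Ann. H. Lebesgue \textbf{5} (2022), 1417--1487.

\bibitem[Dum26]{Dum26} V.~Dumoncel, \emph{Analytic, geometric and measured aspects of lamplighter-like groups}, PhD thesis, Universit\'e Paris Cit\'e, 2026, arXiv:2609.33756.

\bibitem[Dyu00]{Dyu00} A.~Dyubina, \emph{Instability of the virtual solvability and the property of being virtually torsion-free for quasi-isometric groups}, Int. Math. Res. Not. (2000), no.~21, 1097--1101.

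\bibitem[Fur11]{Fur11} A.~Furman, \emph{A survey of measured group theory}, in Geometry, Rigidity, and Group Actions, Univ. Chicago Press, 2011, arXiv:0901.0678.

\bibitem[GT24]{GT24} A.~Genevois and R.~Tessera, \emph{Lamplighter-like geometry of groups}, arXiv:2401.13520.

\bibitem[TW24]{TW24} R.~Tucker-Drob and K.~Wr\'obel, \emph{Measurable splittings and the measured group theoretic structure of wreath products}, arXiv:2410.11754.

\end{thebibliography}

\end{document}
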